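# Localized whiskers from the chain rule: a short proof of the Blazevski–de la Llave theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blazevski and de la Llave showed that a localized invariant torus of an analytic lattice map with decaying interactions has localized stable and non-resonant invariant manifolds, with polynomial dynamics on them. We give a short, self-contained proof. We replace each map $h$ by $(x,V)\mapsto(h(x),Dh(x)V)$, where $V$ ranges over the Banach algebra of decaying matrices. One sup-norm estimate then gives existence, analyticity and spatial decay together.

## 1. Introduction

### Known results

The theorem proved here is the main result of [BL]. We use the numbering of the arXiv version. Theorem 1 of [BL] treats stable manifolds of whiskered tori, such as those constructed in [FLS]. Theorem 2 extends it to non-resonant subbundles. The torus may be infinite dimensional, the frequency is arbitrary, and the bundles need not be trivial.

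The proof in [BL] uses the parameterization method. That method was developed in [CFL] for fixed points in Banach spaces and in [HL] for finite-dimensional quasi-periodic systems. A calculus of maps with decay is built in [FLM] and applied there to hyperbolic sets.

Later results with decay concern attracting fixed points [BF], finite-dimensional tori of nearly uncoupled maps [GG], and parabolic fixed points [BMS]. Whiskered tori on lattices also appear as an application of a general Banach space theory in [C]. The proof in [BL] is the only one I know of the full statement.

After solving the invariance equation to a finite order $L$, that proof uses:

1. passage to an iterate $F^n$, and a separate argument to return to $F$ (Lemma 6);
2. a rescaling, and spaces of flat functions with $L+1$ decaying derivatives;
3. a composition theorem for such spaces, quoted from [FLM] (Proposition 3);
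4. inversion of a linear operator on these spaces by Faà di Bruno estimates (Lemma 8);
5. a contraction argument in the same spaces (Lemma 9).

### What is new

All five items are replaced by the chain rule (Lemma 1) and one induction (Step 2 in §4). The idea is to take tangent maps whose fibre is the decay algebra. Decay of a derivative then becomes boundedness of a map, so the iteration needs no derivative estimates. We also work on the whole tangent space, so no bundle is trivialized. For whiskered tori, the proof needs neither multilinear decay norms nor §5.

We use only textbook facts: Cauchy estimates, the contraction principle and elementary spectral theory.

There are two by-products. Uniqueness holds without any assumption of decay, or of regularity in the angles, on the competing manifold. We also repair the spectral step of [BL]. One operator in its non-resonance condition is printed without the shift of the base point, and with that literal definition its Theorem 2 is false. We use the spectra of the transfer operators, as in [HL]. Section 6 gives the counterexample and matches our statement with those of [BL].

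### Borrowed ideas

The order-by-order solution and the geometric convergence beyond order $L$ go back to Poincaré and Sternberg; see [CFL]. Passing to a tangent map is a classical way to prove smoothness [HP]. Section 5 adapts the commuting-operator argument of [CFL] and Mather's argument on spectral projections [M].

## 2. Statement

Constants, including those in $O(\cdot)$, are independent of the angle $\theta$ and of the lattice sites.

**The lattice.** Let $\Gamma:\mathbb Z^N\to(0,\infty)$ satisfy $\sum_j\Gamma(j)\le1$ and $\Gamma*\Gamma\le\Gamma$. The phase space $\mathcal M$ consists of the bounded sequences, indexed by $\mathbb Z^N$, in $(\mathbb C/\mathbb Z)^l\times\mathbb C^d$. At each site, $|\cdot|$ is the maximum norm or the induced distance to $0$. The tangent space is $X=\ell^\infty(\mathbb Z^N;\mathbb C^{l+d})$.

Let $\mathcal A$ be the space of operators $(Bx)_i=\sum_jB_{ij}x_j$ with
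$$\|B\|=\sup_{i,j}|B_{ij}|/\Gamma(i-j)<\infty .$$
It is complete, and the conditions on $\Gamma$ give
$$I\in\mathcal A,\qquad \|BB'\|\le\|B\|\,\|B'\|,\qquad |Bx|\le\|B\|\,|x|. \tag{1}$$

**The angles.** Let
$$\Theta=\{(\theta_n):\ \theta_n\in(\mathbb C/\mathbb Z)^l,\ |\operatorname{Im}\theta_n|<\rho_n\},$$
with finitely or countably many $n$. Let $T\theta=\theta+\omega$, where $\omega$ is real.

A function of $\theta$, or of $(\theta,x)$ with $x$ in a ball about $0$, is *regular* if it is a uniform limit of bounded holomorphic functions of finitely many coordinates. A map into $X$ or $\mathcal M$ is regular if each of its components is.

Let $S$ be the space of bounded maps $B:\Theta\to\mathcal A$ for which $B(\theta)x$ is regular, with norm $\|B\|=\sup_\theta\|B(\theta)\|$. It is a Banach algebra under the pointwise product, by Lemma 1 below.

**Hypotheses.**

**(H1)** $K:\Theta\to\mathcal M$ is bounded, regular, and holomorphic in any finitely many angles. The map $F$ is holomorphic on a tube $\{K(\theta)+x:\theta\in\Theta,\ |x|<\rho\}$, and $F\circ K=K\circ T$. On this tube,
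$$|F_i(z)-F_i(z')|\le C\sum_j\Gamma(i-j)\,|z_j-z'_j| . \tag{2}$$

**(H2)** $A=DF\circ K$ is an invertible element of $S$. We are given an *invariant projection* $\Pi$, meaning that $\Pi\in S$, $\Pi^2=\Pi$ and $A(\theta)\Pi(\theta)=\Pi(T\theta)A(\theta)$.

The transfer operator $\mathcal L$ on $S$ and the cocycle $A_n$, $n\in\mathbb Z$, are defined by
$$(\mathcal LB)(T\theta)=A(\theta)B(\theta),\qquad (\mathcal L^nB)(T^n\theta)=A_n(\theta)B(\theta).$$
Thus $\|\mathcal L^nB\|=\|A_nB\|$. For an invariant projection $Q$, let $\Sigma(Q)\subset\mathbb C\setminus\{0\}$ be the spectrum of $\mathcal L$ on $QS$. Write $\Sigma^k=\{z_1\cdots z_k:z_p\in\Sigma\}$.

**(H3)** $\Sigma(\Pi)\subset\{|z|<1\}$, and $\Sigma(I-\Pi)\cap\Sigma(\Pi)^k=\emptyset$ for $k\ge2$.

The second condition is automatic for large $k$. A *whiskered* torus, with $\Pi$ its stable projection, satisfies
$$\|A_n\Pi\|\le C\mu_1^n,\qquad \|A_{-n}(I-\Pi)\|\le C\mu_3^n\qquad(n\ge0), \tag{3}$$
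where $\mu_1<1$ and $\mu_1\mu_3<1$. Then $\Sigma(\Pi)\subset\{|z|\le\mu_1\}$ and $\Sigma(I-\Pi)\subset\{|z|\ge1/\mu_3\}$, so (H3) holds.

Put $E_\theta=\Pi(\theta)X$. An *invariant family tangent to $E$* is a family of graphs $\{K(\theta)+s+\psi_\theta(s)\}$ with two properties:

- $\psi_\theta$ is a holomorphic map from a ball of fixed radius in $E_\theta$ to $\ker\Pi(\theta)$, and $\psi_\theta(s)=O(|s|^2)$;
- near $K(\theta)$, the map $F$ sends the graph at $\theta$ into the graph at $T\theta$.

**Theorem.** *Assume (H1)–(H3). There are bounded regular maps $W(\theta,x)\in\mathcal M$ and $P(\theta,x)\in E_{T\theta}$, holomorphic in $x\in X$ near $0$ and depending on $x$ only through $\Pi(\theta)x$, with the following properties. They hold for $|x|<r$, with $r>0$ independent of $\theta$.*

**(a) Invariance.** *$P$ is a polynomial in $x$, and*
$$F(W(\theta,x))=W(T\theta,P(\theta,x)).$$
*At $x=0$ we have $W=K$, $D_xW=\Pi$, $P=0$ and $D_xP=A\Pi$.*

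**(b) Decay and localization.** *$|\partial W_i/\partial x_j|+|\partial P_i/\partial x_j|\le C\,\Gamma(i-j)$. If $\gamma:\mathbb Z^N\to(0,1]$ satisfies $\Gamma*\gamma\le C\gamma$, then*
$$|W_i-K_i|+|P_i|\le C\gamma_i\sup_j\,|x_j|/\gamma_j .$$
*If also $|\Pi_{ij}|\le C\gamma_i$, the derivatives above are bounded by $C\min(\gamma_i,\Gamma(i-j))$.*

**(c) Linearization.** *If also $\Sigma(\Pi)\cap\Sigma(\Pi)^k=\emptyset$ for $k\ge2$, one can take $P(\theta,x)=A(\theta)\Pi(\theta)x$.*

**(d) Uniqueness.** *As germs at $K(\theta)$, the fibres $W^s_\theta=W(\theta,E_\theta)$ form the only invariant family tangent to $E$, and $F(W^s_\theta)=W^s_{T\theta}$.*

## 3. Lifts

A *germ over $T^m$* on a Banach space $Y$ is a family $h=(h_\theta)$ of holomorphic $Y$-valued maps with $h_\theta(0)=0$, defined and uniformly bounded on a common ball. We compose germs as maps $(\theta,y)\mapsto(T^m\theta,h_\theta(y))$. Germs over the same power of $T$ are added fibrewise. For example, $\Pi$, $A$ and the inverse germ $A^{-1}$ lie over $\mathrm{id}$, $T$ and $T^{-1}$. By Cauchy's estimates, the Taylor series $h=\sum_k h^{[k]}$ of a germ converges uniformly on a smaller ball.

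Let $Y=X\times\mathcal A$, with the maximum norm. The *lift* of a germ $h$ on $X$ is
$$\hat h_\theta(x,V)=\big(h_\theta(x),\,Dh_\theta(x)V\big).$$
Call $h$ *admissible* if it is regular near $0$ and $\hat h$ is a germ on $Y$. The second condition says exactly that, near $0$, $Dh_\theta$ is holomorphic and uniformly bounded with values in $\mathcal A$.

**Lemma 1.** *Sums, compositions and Taylor terms of admissible germs are admissible, and lifting commutes with these operations. Suppose the lifts of admissible germs $h_n$ extend to bounded holomorphic maps on a common ball and converge uniformly there. Then the limit is the lift of an admissible germ.*

*Proof.* Lifting is linear, and it respects composition by the chain rule. It respects Taylor terms because $\hat h(tx,tV)=\sum_kt^k\,\widehat{h^{[k]}}(x,V)$.

Regularity passes to sums. It passes to Taylor terms by applying Cauchy's formula to the approximating functions. For $g\circ h$, approximate a component of $g$ by a bounded holomorphic function of finitely many coordinates. This function is uniformly Lipschitz in $x$ on a smaller ball. So we may replace the finitely many components of $h$ that enter it by their own approximations.

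For the last claim, let $h=\lim h_n$. Then $Dh_n\to Dh$ by Cauchy's estimates, so $\lim\hat h_n=\hat h$. Each $h^{[k]}=\lim h_n^{[k]}$ is regular, and hence so is $h$ on a smaller ball. ∎

**Lemma 2.** *The family $f_\theta(x)=F(K(\theta)+x)-F(K(\theta))$ is an admissible germ over $T$, with linear part $A$.*

*Proof.* By (2), $f_\theta(x)=O(|x|)$, so it is a well-defined vector of $X$ for small $x$. Also by (2),
$$|(Df_\theta(x)v)_i|\le C\sum_j\Gamma(i-j)|v_j| .$$
Hence $Df_\theta(x)$ is given by its matrix and is bounded in $\mathcal A$. Its entries are holomorphic, and $\mathcal A$ is a weighted $\ell^\infty$ space of entries. Cauchy's estimates therefore show that $Df_\theta$ is holomorphic with values in $\mathcal A$.

Obtain $(\theta',x')$ from $(\theta,x)$ by setting $\theta_n=0$ for $n>m$ and $x_j=0$ for $|j|>m$. Then $f_{\theta'}(x')_i$ is bounded and holomorphic in the remaining coordinates. By (2), it differs from $f_\theta(x)_i$ by at most
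$$C\sum_j\Gamma(i-j)\big(2|K_j(\theta)-K_j(\theta')|+|x_j-x'_j|\big).$$
This tends to $0$ uniformly as $m\to\infty$, since $K$ is bounded and regular and $\Gamma$ is summable. ∎

Non-resonance enters only through the next lemma.

**Lemma 3.** *Let $Q$ be an invariant projection, let $k\ge2$, and suppose $\Sigma(Q)\cap\Sigma(\Pi)^k=\emptyset$. Consider*
$$u\circ A-A\circ u=e \tag{4}$$
*for homogeneous germs of degree $k$, with $u=Q\circ u\circ\Pi$ over $\mathrm{id}$ and $e=Q\circ e\circ\Pi$ over $T$. If $e$ is admissible, there is an admissible solution. If $e=0$, the only solution, admissible or not, is $u=0$.*

In the whiskered case (3), with $Q=I-\Pi$, the proof is immediate. Take
$$u=-\sum_{n\ge0}A^{-n-1}\circ e\circ A^n .$$
The lift of the $n$-th term is $O((\mu_3\mu_1^k)^n)$ on the unit ball, so Lemma 1 applies. If $e=0$, then $u=A^{-n}\circ u\circ A^n\to0$. The general case is proved in §5.

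## 4. Proof of the theorem

We seek admissible germs $h$ over $\mathrm{id}$ and $P$ over $T$ with $f\circ h=h\circ P$.

By (H3) and the spectral radius formula, there are $\lambda\in(0,1)$ and $m\ge1$ with $\|A_m\Pi\|<\lambda^m$. Put $\beta=\|A^{-1}\|$, and choose $L\ge1$ with $\beta\lambda^{L+1}<1$.

### Step 1: an approximate solution

We construct admissible polynomials $w=w\circ\Pi$ and $P=\Pi\circ P\circ\Pi$, of degree at most $L$, such that
$$f\circ w-w\circ P=O(|x|^{L+1}). \tag{5}$$

Start with $w=\Pi$ and $P=A\circ\Pi$, for which the error is $O(|x|^2)$. Suppose the error is $e+O(|x|^{k+1})$, with $e$ homogeneous of degree $k$ and $2\le k\le L$. Then $e=e\circ\Pi$, and $e$ is admissible by Lemma 1.

Add terms $u=u\circ\Pi$ to $w$ and $p=\Pi\circ p\circ\Pi$ to $P$, both homogeneous of degree $k$. This changes $e$ into
$$e+A\circ u-u\circ A-p .$$
It vanishes if we take $p=\Pi\circ e$ and let $u$ solve (4) with right side $(I-\Pi)\circ e$, using Lemma 3 with $Q=I-\Pi$. Under the hypothesis of (c), take instead $p=0$ and use Lemma 3 with $Q=I$. Induction on $k$ gives (5).

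### Step 2: convergence

Put $g=f-A$. The equation $f\circ h=h\circ P$ is the fixed point equation of the recursion
$$h_0=w,\qquad h_{n+1}=A^{-1}\circ(h_n\circ P-g\circ h_n). \tag{6}$$
By Lemma 1, the $h_n$ are admissible and **their lifts satisfy the same recursion on $Y$**. Lifting respects Taylor terms, so $\hat g=O(|y|^2)$. For the same reason, (5) gives $\hat h_1-\hat h_0=O(|y|^{L+1})$.

By (1), the lift of $A^{-1}$ has norm at most $\beta$, and the linear part of the polynomial $\hat P^m$ has norm less than $\lambda^m$. Hence $|(\hat P^m)_\theta(y)|\le\lambda^m|y|$ near $0$. It follows that
$$\phi(\theta,y)=\sup_{n\ge0}\lambda^{-n}\,|(\hat P^n)_\theta(y)|$$
satisfies
$$|y|\le\phi,\qquad \phi\circ\hat P\le\lambda\phi,\qquad \phi=O(|y|)\ \text{ near }0 .$$
So for every $\delta>0$, the set $U=\{\phi<\delta\}$ is mapped into itself by $\hat P$ and contains $\Theta\times(\text{a ball})$.

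Choose $\varepsilon>0$ with $\kappa=\beta(\lambda^{L+1}+\varepsilon)<1$. Choose $r_0$ so that each $\hat g_\theta$ is $\varepsilon$-Lipschitz on $|y|<r_0$. There is a constant $c$ such that, for all small $\delta$, we have $|\hat h_0|\le c\phi$ and $|\hat h_1-\hat h_0|\le c\phi^{L+1}$ on $U$. Fix such a $\delta$ with
$$c\delta+c\delta^{L+1}/(1-\kappa)<r_0 .$$

We claim that the lifted recursion defines every $\hat h_n$ on $U$, and that there
$$|\hat h_n|<r_0,\qquad |\hat h_{n+1}-\hat h_n|\le c\kappa^n\phi^{L+1}. \tag{7}$$
This holds for $n=0$. Suppose it holds for all indices below $n$. Summing the second inequality gives $|\hat h_n|<r_0$. So $\hat h_{n+1}$ is defined on $U$, and
$$
\begin{aligned}
|\hat h_{n+1}-\hat h_n|
&\le\beta\Big(|\hat h_n-\hat h_{n-1}|\circ\hat P+\varepsilon\,|\hat h_n-\hat h_{n-1}|\Big)\\
&\le\beta(\lambda^{L+1}+\varepsilon)\,c\kappa^{n-1}\phi^{L+1}=c\kappa^n\phi^{L+1}.
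\end{aligned}
$$
This proves (7).

Each $\hat h_n$ is built from finitely many holomorphic maps, so it is holomorphic on the ball inside $U$. By (7) and Lemma 1, the $h_n$ converge to an admissible germ $h$. Passing to the limit in (6) and (7) gives
$$f\circ h=h\circ P,\qquad h=w+O(|x|^{L+1}).$$
Also $h=h\circ\Pi$, since this holds for each $h_n$ by induction.

### Step 3: conclusions (a)–(c)

Set $W(\theta,x)=K(\theta)+h_\theta(x)$. Parts (a) and (c) are now proved.

Since $h$ and $P$ are admissible, $Dh$ and $DP$ are bounded in $\mathcal A$. This is the first bound in (b). Integrating along the segment from $0$ to $x$ gives
$$|h_\theta(x)_i|+|P_\theta(x)_i|\le C\sum_j\Gamma(i-j)|x_j|,$$
and the second bound follows. For the third, use $Dh(x)=Dh(\Pi x)\,\Pi$, the same identity for $P$, and $\Gamma*\gamma\le C\gamma$.

### Step 4: uniqueness

The germ $\Pi\circ h+(I-\Pi)$ equals $I+b$ with $b=O(|x|^2)$. By the contraction principle it has an inverse germ $\sigma$, the limit of the iteration $\sigma_0=I$, $\sigma_{n+1}=I-b\circ\sigma_n$. This inverse preserves each $E_\theta$. So $W^s_\theta$ is the graph of $\psi=(I-\Pi)\circ h\circ\sigma$ over $E_\theta$.

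By (a), these graphs form an invariant family tangent to $E$. The map $F$ sends each germ onto the next, because $P_\theta:E_\theta\to E_{T\theta}$ has invertible derivative at $0$.

Every invariant family satisfies
$$A\psi_\theta(s)+(I-\Pi)\,g_\theta(s+\psi_\theta(s))=\psi_{T\theta}\big(As+\Pi\, g_\theta(s+\psi_\theta(s))\big),$$
where $A=A(\theta)$ and $\Pi=\Pi(T\theta)$. Suppose two families differ. Let $k\ge2$ be the lowest degree in which their Taylor series differ for some $\theta$. Let $u$ be the difference in that degree, precomposed with $\Pi$.

Since $g=O(|x|^2)$, the terms of degree at most $k$ in $g_\theta(s+\psi_\theta(s))$ are the same for both families. Subtracting the two equations therefore gives $A\circ u=u\circ A$. Lemma 3 with $Q=I-\Pi$ gives $u=0$, a contradiction. ∎

The same argument applies to a family given over only one orbit of $T$: extend $u$ by zero.

## 5. Proof of Lemma 3

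### Reduction

Consider $k$-linear families $M=(M_\theta)$ with $M=QM(\Pi\,\cdot,\dots,\Pi\,\cdot)$. Let $\mathcal Z$ be either of the following Banach spaces of such families:

- **(i)** the uniformly bounded families, with the usual norm;
- **(ii)** the families that are regular in $(\theta,x_1,\dots,x_k)$ and have finite norm $\sup\|M_\theta(x_1,\dots,\cdot\,,\dots,x_k)\|_{\mathcal A}$. The supremum is over $\theta$, the position of the free slot, and unit vectors in the other slots.

By (1), both norms satisfy
$$\|B_0M(B_1\cdot,\dots,B_k\cdot)\|\le\|B_0\|\cdots\|B_k\|\,\|M\|\qquad(B_p\in S). \tag{8}$$
Define an invertible operator on $\mathcal Z$ by
$$(\mathcal TM)_\theta=A(\theta)^{-1}M_{T\theta}\big(A(\theta)\,\cdot,\dots,A(\theta)\,\cdot\big).$$

In terms of symmetric $k$-linear forms, (4) reads $(\mathcal T-1)u=A^{-1}\circ e$. The form of an admissible homogeneous germ $v=Q\circ v\circ\Pi$ lies in (ii), by the polarization formula for $v$ and for $Dv$. Conversely, an element of (ii) is admissible on the diagonal. So it suffices to prove $1\notin\operatorname{Spec}\mathcal T$. Space (ii) then gives existence, and space (i) gives uniqueness.

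Let $\chi(\theta)=e^{2\pi i\nu\cdot\theta}$, where $\nu$ is a finitely supported integer vector. Then $\chi^{-1}\mathcal L\chi=\chi(\omega)^{-1}\mathcal L$. Hence $\Sigma(Q)$ and $\Sigma(\Pi)$ are invariant under the closed group $G$ generated by the numbers $\chi(\omega)$. This group is either finite or the whole unit circle.

### Case 1: $G$ is the group of $q$-th roots of unity

Then $T^q=\mathrm{id}$, and $\mathcal L^q$ is left multiplication by $A_q$, which commutes with $Q$ and $\Pi$.

An element $B$ of the algebra $QSQ$ is invertible there whenever left multiplication by $B$ is bijective on $QS$. Indeed, solve $BB'=Q$, and cancel $B$ in $B(B'B)=BQ$ and in $B(B'Q)=BB'$. So the spectrum of $A_qQ$ in $QSQ$ lies in $\{z^q:z\in\Sigma(Q)\}$. The same holds with $\Pi$ in place of $Q$.

Now $\mathcal T^q$ is a product of $k+1$ commuting operators: composition on the left with $A_q^{-1}Q$, and substitution of $A_q\Pi$ in each slot. The spectrum of a product of commuting operators lies in the product of their spectra [R, Theorem 11.23].

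If $1\in\operatorname{Spec}\mathcal T$, we therefore get $z_0^q=(z_1\cdots z_k)^q$ with $z_0\in\Sigma(Q)$ and $z_1,\dots,z_k\in\Sigma(\Pi)$. Then $z_1\cdots z_k\in Gz_0\subset\Sigma(Q)$, contrary to the hypothesis.

### Case 2: $G$ is the circle

Now the compact set $\log|\Sigma(Q)|$ misses the $k$-fold sum of $\log|\Sigma(\Pi)|$. Replace both sets by their closed $\eta$-neighbourhoods. Each becomes a finite union of disjoint compact intervals. For small $\eta>0$,
$$0\notin J_1+\dots+J_k-J_0 \tag{9}$$
whenever $J_0$ is one of the intervals for $Q$ and $J_1,\dots,J_k$ are intervals for $\Pi$.

Let $J$ be an interval for $Q$. Its endpoints are not in $\log|\Sigma(Q)|$. By the spectral radius formula, the spectral subspace of $\mathcal L|_{QS}$ for $\{\log|z|\in J\}$ consists of the $B\in QS$ with
$$\|A_nB\|=O\big(\max_{t\in J}e^{nt}\big),\qquad n\in\mathbb Z. \tag{10}$$

Condition (10) is preserved by right multiplication by $S$. So the Riesz projections onto these subspaces commute with right multiplication. The one for $J$ is therefore $B=QB\mapsto Q_JB$, where $Q_J$ is the image of $Q$.

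The Riesz projections are complementary and commute with $\mathcal L$. Hence the $Q_J$ are invariant projections, with sum $Q$ and pairwise products zero, and they satisfy (10). Decompose $\Pi=\sum_J\Pi_J$ in the same way.

The space $\mathcal Z$ is the finite direct sum of the $\mathcal T$-invariant blocks
$$\{M:\ M=Q_{J_0}M(\Pi_{J_1}\cdot,\dots,\Pi_{J_k}\cdot)\}.$$
On such a block, (8) and (10) give, for all $n\in\mathbb Z$,
$$\|\mathcal T^n\|\le\|A_{-n}Q_{J_0}\|\prod_{p=1}^k\|A_n\Pi_{J_p}\|=O\big(\max\{e^{nt}:t\in J_1+\dots+J_k-J_0\}\big).$$
By (9), either $\mathcal T$ or $\mathcal T^{-1}$ has spectral radius less than $1$ on the block. Hence $1\notin\operatorname{Spec}\mathcal T$. ∎

**Remark.** The proofs are unchanged if the spectra are computed in a closed, translation-invariant subalgebra of $S$ that contains $A^{\pm1}$, the given projections, and the multiples $\chi I$ of the identity.

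## 6. Comparison with the statements in [BL]

### Function spaces

In [BL], $F$ is of class $C^1_\Gamma$ on balls of the complexified phase space. Integration along segments gives (2). Our $\Pi$ is their $\Pi^s$, and $\ker\Pi=\mathcal E^c\oplus\mathcal E^u$. Invertibility of $A$ is meant in the decay algebra: the decay norm of $A^{-1}$ appears in the hypothesis of their Theorem 1 and in the proof of their Theorem 2.

Analytic functions in [BL] are series $\sum u_n$ of holomorphic functions of finitely many variables, with $\sum\sup|u_n|<\infty$. These are our regular functions. Indeed, telescoping a rapidly convergent sequence of approximations writes any regular $u$ in this form, with $\sum\sup|u_n|\le2\sup|u|$.

The parameterization of [BL] is the restriction of $W(\theta,\cdot)$ to $E_\theta$. Any prescribed radius in $x$ is obtained by passing to $W(\theta,\delta x)$ and $\delta^{-1}P(\theta,\delta x)$ for small $\delta$.

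### Localization

For excited sites $c_n$, the weight in [BL] is $\gamma_i=\sup_n\Gamma(i-c_n)$, and it is assumed that $|K_i|\le C\gamma_i$. The condition $\Gamma*\gamma\le C\gamma$ holds under the hypotheses of [BL]. Indeed, the three projections there have entries $O(\gamma_i)$ and sum to $I$, which forces $\inf\gamma>0$. So (b) and regularity put $W$ and $P$ in the localized class of [BL].

We require only $\Pi\in S$, so the theorem also covers weights that tend to zero. The condition on $\gamma$ holds for every finite set of excited sites. It holds for an arbitrary set of sites if one takes $\gamma_i=\sum_n\Gamma(i-c_n)$.

### Theorem 1 of [BL]

This is the case (3). Definition 4 of [BL] can also be read as bounding the cocycle only on vectors, in the norm $\sup_i|x_i|/\gamma_i$.

For that reading, let $X$ be the space with this norm, and let $\mathcal A$ be the algebra of all bounded operators on it. Lemma 2 still holds, because (2) and $\Gamma*\gamma\le C\gamma$ make $f$ bounded near $0$ in this space. The construction of $h$ and $P$ and the uniqueness proof use nothing else about $\mathcal A$ except (1). Boundedness of $h$ and $P$ in the new norm is the localization asserted in that theorem.

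### Theorem 2 of [BL]

Spectra in [BL] are taken on spaces $S^k$ of $k$-linear families. They contain the spectra on $S^1$. To see this, embed $S^1$ in $S^k$ using coordinatewise products, and project back by inserting the constant vector $1$ in the other slots. The algebra $S^1$ is covered by the remark in §5.

The condition for linear $P$ is printed for $1\le k\le L$. The value $k=1$ must be omitted, since it would say $\Sigma(\Pi)\cap\Sigma(\Pi)=\emptyset$. For $k$ larger than the integer $L$ used in their proof, the condition is automatic. This gives (c).

Finally, the role of $\Sigma(\Pi)$ in the non-resonance condition is played in [BL] by the spectrum of
$$(\mathcal RM)(\theta)=M(\theta)\big(A^s(\theta-\omega)\,\cdot,\ \cdot,\dots,\cdot\big),\qquad A^s=A|_E .$$
Here $M$ is not shifted. Lemma 7 of [BL] needs $\mathcal R$ to commute with $\mathcal L$, which requires $A^s\circ T=A^s$. In that case the printed condition implies (H3), because $\Sigma(\Pi)\subset G\cdot\operatorname{Spec}\mathcal R$ and $\Sigma(I-\Pi)$ is $G$-invariant. In general the shift must be restored, as it is in (H3). The following example shows why.

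**Example.** Use site coordinates $(\varphi,x,y)\in\mathbb C/\mathbb Z\times\mathbb C^2\times\mathbb C$, and let $R_\varphi$ be rotation by $2\pi\varphi$. At site $0$, put $\xi=R_{-\varphi}x$ and take the map
$$(\varphi,\xi_1,\xi_2,y)\mapsto\big(\varphi+\tfrac14,\ \tfrac12\xi_1,\ \tfrac1{32}\xi_2,\ \tfrac14y+\xi_1^2\big).$$
At every other site take $(\varphi,x,y)\mapsto(\varphi+\frac14,\frac18R_{1/4}x,\frac14y)$. Let all sites be excited, with $K_i(\theta)=(\theta_i,0,0)$, and let $E$ consist of the $x$-directions.

Then $A^s(\theta)^2=-I/64$ for every $\theta$, so $\operatorname{Spec}\mathcal R\subset\{\pm i/8\}$. The complementary spectrum lies on the circles of radii $1$ and $\frac14$. So the printed hypotheses hold.

On an invariant graph, however, the coefficient $a(\theta)$ of $\xi_1^2$ in $y$ at site $0$ would satisfy $a(T\theta)=a(\theta)+4$. This is impossible, because $T^4=\mathrm{id}$.

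### Flows

Suppose $F=\Phi_1$ for a flow $\Phi_t$. Assume that each $\Phi_t$ satisfies (H1) with frequency $t\omega$, and that its derivative preserves $E$. Since $\Phi_t$ commutes with $F$, it carries the fibres to an invariant family tangent to $E$. By (d),
$$\Phi_t(W^s_\theta)=W^s_{\theta+t\omega}.$$

Let $f^t$ be the germ of $\Phi_t$ given by Lemma 2. Then $f^t\circ h=h\circ P_t$, where $P_t=\sigma\circ\Pi\circ f^t\circ h$. The lifts of the $\sigma_n$ in Step 4 converge by the contraction principle on $Y$. So $\sigma$, and hence $P_t$, is admissible. This gives the conclusion of Theorem 3 of [BL].

## References

- **[BF]** R. Berenguel, E. Fontich, *Normal forms and Sternberg conjugation theorems for infinite dimensional coupled map lattices*, arXiv:2012.13234.
- **[BL]** D. Blazevski, R. de la Llave, *Localized stable manifolds for whiskered tori in coupled map lattices with decaying interaction*, Ann. Henri Poincaré 15 (2014), 29–60; arXiv:1307.2374.
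- **[BMS]** I. Baldomá, P. Martín, D. Scarcella, *Degenerate fixed points of maps in Banach spaces and lattices with decay and their invariant manifolds*, arXiv:2607.25577.
- **[C]** D. Chen, *Invariant manifolds of partially normally hyperbolic invariant manifolds in Banach spaces*, arXiv:1905.09764.
- **[CFL]** X. Cabré, E. Fontich, R. de la Llave, *The parameterization method for invariant manifolds I*, Indiana Univ. Math. J. 52 (2003), 283–328.
- **[FLM]** E. Fontich, R. de la Llave, P. Martín, *Dynamical systems on lattices with decaying interaction I, II*, J. Differential Equations 250 (2011).
- **[FLS]** E. Fontich, R. de la Llave, Y. Sire, *Construction of invariant whiskered tori by a parameterization method. Part II*, J. Differential Equations 259 (2015); arXiv:1406.1091.
- **[GG]** F. Giuliani, M. Guardia, *Arnold diffusion in Hamiltonian systems on infinite lattices*, arXiv:2204.10602.
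- **[HL]** À. Haro, R. de la Llave, *A parameterization method for the computation of invariant tori and their whiskers in quasi-periodic maps: rigorous results*, J. Differential Equations 228 (2006), 530–579.
- **[HP]** M. Hirsch, C. Pugh, *Stable manifolds and hyperbolic sets*, Proc. Sympos. Pure Math. 14 (1970), 133–163.
- **[M]** J. Mather, *Characterization of Anosov diffeomorphisms*, Indag. Math. 30 (1968), 479–483.
- **[R]** W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
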